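\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Rigidity of the characteristic function of three-dimensional convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a homogeneous convex cone the logarithm of the characteristic function solves the Cheng--Yau equation, up to a constant, and Vinberg's duality map is an involution. We prove that in dimension three each of these properties characterizes the homogeneous cones, with no assumption of regularity or symmetry. Equivalently, a plane convex body is a triangle or an ellipse if all its projective images have the same isotropic constant, or if in each of them the centroid is the Santal\'o point. The main case is that of a strictly convex $C^1$ boundary with singular curvature measure. It is treated by studying the singularities of the characteristic function in the complex domain.
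\end{abstract}

\maketitle

\section{Introduction}

\subsection{The characteristic function and the canonical potential}

Let $C\subset\R^n$ be a proper convex cone, i.e.\ a non-empty open convex cone containing no line, and let $C^*$ be its open dual cone. Two convex functions are naturally attached to $C$. One is the logarithm of the \emph{characteristic function}
\[
\varphi(\xi):=\int_{C^*}e^{-\langle\xi,\eta\rangle}\,d\eta ,\qquad \xi\in C
\]
(see \cite{Vi}). The other is the \emph{canonical potential} of Cheng and Yau \cite{CY,Fox}. This is the convex solution of $\det\nabla^2F=e^{2F}$ whose Hessian metric is complete, and it gives the complete K\"ahler--Einstein metric on the tube over $C$. In conic optimization the two functions are known as the universal barrier and the canonical barrier \cite{Gu,Hi1}.

If $C$ is homogeneous, i.e.\ if its linear automorphisms act transitively, then the two functions differ by a constant \cite{Sa1,Fox}. Thus
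\begin{equation}\label{eq:E}
\det\nabla^2\log\varphi=c\,\varphi^2\qquad\text{for some constant }c>0.
\end{equation}
Geometrically, \eqref{eq:E} says that the level sets of $\varphi$ are affine spheres centered at the origin \cite[Theorem 1.2]{Fox}.

The converse problem, to find the cones satisfying \eqref{eq:E}, is a real counterpart of Yau's question on domains with Einstein Bergman metric \cite{Ya}. That question has a positive answer for smoothly bounded strongly pseudoconvex domains \cite{HX}, while a counterexample in $\C^4$ is reported in the introduction of \cite{Hext}. On the real side, Sasaki \cite{Sa2} compared the two functions for smooth strictly convex boundaries, and Hildebrand \cite{Hi2} computed the affine spheres of the three-dimensional cones having at least a two-dimensional group of symmetries.

Our first result solves the converse problem for all cones of dimension three, the first dimension in which non-homogeneous cones exist.

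\begin{thm}\label{thm:A}
A proper convex cone in $\R^3$ satisfies \eqref{eq:E} if and only if it is linearly isomorphic to the positive octant or to the Lorentz cone.
\end{thm}

\subsection{The duality map}

Let $\psi$ be the characteristic function of $C^*$. Vinberg's \emph{duality maps}
\[
\iota:=-\nabla\log\varphi:\ C\to C^*,\qquad \iota':=-\nabla\log\psi:\ C^*\to C
\]
are diffeomorphisms. When $C$ is homogeneous they are inverse to each other \cite{Vi}:
\begin{equation}\label{eq:I}
\iota'\circ\iota=\mathrm{id}_C .
\end{equation}
One then says that the duality map is an involution. This amounts to saying that the universal barriers of $C$ and $C^*$ are Legendre dual, up to a constant. Tun\c{c}el and Xu \cite{TX} showed that \eqref{eq:I} can fail for a non-homogeneous cone, and Truong and Tun\c{c}el \cite{TT} that it can fail even for a self-dual one. In dimension three it fails for every non-homogeneous cone.

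\begin{thm}\label{thm:B}
A proper convex cone in $\R^3$ satisfies \eqref{eq:I} if and only if it is linearly isomorphic to the positive octant or to the Lorentz cone.
\end{thm}

\subsection{Plane convex bodies and projective surfaces}

For a plane convex body $K$ with area $|K|$, centroid $b$ and covariance matrix $\operatorname{Cov}K$, put
\[
L(K):=\frac{(\det\operatorname{Cov}K)^{1/4}}{|K|^{1/2}},\qquad P(K):=|K|\,|(K-b)^\circ| .
\]
These affine invariants are the isotropic constant and the volume product. A \emph{projective image} of $K$ is its image under a projective transformation that sends no point of $K$ to infinity. By formulas of Klartag \cite{Kl}, recalled in Section \ref{sec:setup}, the two theorems are equivalent to the following statement.

\begin{cor}\label{cor:bodies}
For a plane convex body $K$ the following are equivalent:
\begin{enumerate}
\item all projective images of $K$ have the same isotropic constant;
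\item all projective images of $K$ have the same volume product;
\item in every projective image of $K$ the centroid is the Santal\'o point;
\item $K$ is a triangle or an ellipse.
\end{enumerate}
\end{cor}

If $\partial K$ has a corner, a segment or a point of positive finite curvature, then the corollary follows quickly from a rescaling argument and the classical extremal properties of triangles and ellipses. We claim no novelty for that case. Our contribution is the remaining one, in which $\partial K$ is strictly convex and $C^1$, with curvature zero almost everywhere.

Such boundaries occur naturally. They bound the universal covers of the non-hyperbolic convex projective structures on closed surfaces of genus at least two \cite{Be}. For these bodies rescaling produces nothing new, since a cocompact group acts on them. As the projective automorphism group of a triangle is virtually abelian, Theorem \ref{thm:A} gives the following.

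\begin{cor}
Let $C\subset\R^3$ be the cone over the universal cover of a closed properly convex projective surface of genus at least two. The level sets of the characteristic function of $C$ are affine spheres centered at the origin if and only if the projective structure is hyperbolic.
\end{cor}

\subsection{Organization}

In Section \ref{sec:setup} we reduce both theorems to the singular case and extend $\varphi$ to a complex domain. In Section \ref{sec:A} we prove Theorem \ref{thm:A}. The leading singularity of $\varphi$ is the Cauchy transform of the curvature measure, and \eqref{eq:E} forces this transform to be too regular for a singular measure. In Section \ref{sec:B} we prove Theorem \ref{thm:B}, using that the complex domain is a natural domain of existence for $\varphi$. Section \ref{sec:end} comments on the scope of the arguments.

\section{Projective images and the complexified characteristic function}\label{sec:setup}

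\subsection{Setup}

From now on $n=3$. The octant and the Lorentz cone are homogeneous, so only the ``only if'' parts of the theorems need proof.

Choose linear coordinates in which $\overline{C^*}$ is the cone over $\{1\}\times K$, for a convex body $K\subset\R^2$. We identify a vector $\xi=(a,\tau,s)$ with the affine function $a+\tau x+sy$ on $\R^2$. Then $C$ consists of the affine functions that are positive on $K$, and integration along rays gives
\begin{equation}\label{eq:phi}
\varphi(\xi)=2\int_K\xi(x,y)^{-3}\,dx\,dy .
\end{equation}
The function $\log\varphi$ has positive definite Hessian and tends to $+\infty$ at $\partial C$ \cite{Vi}.

Up to affine equivalence, the projective images of $K$ are the sections
\[
K_\xi:=\{\eta\in\overline{C^*}:\langle\xi,\eta\rangle=1\},\qquad \xi\in C .
\]
The following lemma is contained in \cite[Section 2]{Kl}.

\begin{lem}\label{lem:dict}
The centroid of $K_\xi$ is $\iota(\xi)/3$, and
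\[
\frac{\det\nabla^2\log\varphi(\xi)}{\varphi(\xi)^2}=108\,L(K_\xi)^4,\qquad
\varphi(\xi)\,\psi(\iota(\xi))=\frac4{27}\,P(K_\xi).
\]
The centroid of $K_\xi$ is its Santal\'o point if and only if $\iota'(\iota(\xi))=\xi$.
\end{lem}

\begin{proof}
After a linear change of coordinates, $\xi=(1,0,0)$ and $K$ has centroid $0$. The probability measure on $C^*$ with density proportional to $e^{-\langle\xi,\cdot\rangle}$ is the law of $T\cdot(1,X)$. Here $X$ is uniform on $K$, and $T$ is independent of $X$ with density $t^2e^{-t}/2$. The mean of this measure is $\iota(\xi)=(3,0,0)$, and its covariance is
\[
\nabla^2\log\varphi(\xi)=\operatorname{diag}(3,\,12\operatorname{Cov}K).
\]
Moreover $\varphi(\xi)=2|K|$. Since $\overline C$ is the cone over $\{1\}\times(-K^\circ)$, we get $\psi(\iota(\xi))=2|K^\circ|/27$ and $\iota'(\iota(\xi))=(1,-b')$, where $b'$ is the centroid of $K^\circ$. Finally, $0$ is the Santal\'o point of $K$ exactly when $b'=0$.
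\end{proof}

By homogeneity $\nabla\log\varphi(\xi)=-\nabla^2\log\varphi(\xi)\,\xi$. Therefore
\[
\nabla\log\big(\varphi\cdot\psi\circ\iota\big)(\xi)=\nabla^2\log\varphi(\xi)\,\big(\iota'(\iota(\xi))-\xi\big),
\]
and \eqref{eq:I} is equivalent to
\begin{equation}\label{eq:I2}
\varphi\cdot\psi\circ\iota=c'\qquad\text{for some constant }c'>0 .
\end{equation}
Thus \eqref{eq:E} is condition (1) of Corollary \ref{cor:bodies}, while \eqref{eq:I} is equivalent to each of (2) and (3).

\subsection{Reduction to singular boundaries}

We use two classical results, valid for every plane convex body.
\begin{itemize}
\item The invariant $L$ is minimal exactly for ellipses \cite{Bl} and maximal exactly for triangles \cite{CCG,Sar}.
\item The invariant $P$ is maximal exactly for ellipses (the Blaschke--Santal\'o inequality, see \cite{MP}) and minimal exactly for triangles (Mahler's inequality, with the equality case due to Meyer \cite{Me}).
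\end{itemize}

Call $p\in\partial K$ a \emph{curved point} if, in some affine coordinates centered at $p$, the boundary is locally a graph $y=x^2+o(x^2)$. Call $K$ \emph{singularly curved} if it is strictly convex, has $C^1$ boundary and has no curved point. The boundary of such a body contains no real-analytic arc.

\begin{prop}\label{prop:reduction}
If $L$ or $P$ is constant on the projective images of $K$, then $K$ is a triangle, an ellipse, or singularly curved.
\end{prop}

\begin{proof}
We use the rescalings of Benz\'ecri \cite{Be}.

Suppose that $K$ has a corner. Place it at $0$, with tangent cone the first quadrant. As $t\to\infty$, the images of $tK$ under $(x,y)\mapsto(x,y)/(1+x+y)$ converge to a triangle.

Suppose that $\partial K$ contains a segment. We may assume that $K\subset\{y\ge0\}$ and $K\cap\{y=0\}=[-1,1]\times\{0\}$. The images of $K$ under $(x,y)\mapsto(x,ty)$ converge to a half-strip. The map $(x,y)\mapsto(x,y)/(1+y)$ takes this half-strip to a triangle.

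Suppose that $0$ is a curved point, in coordinates as in the definition. Then $K\subset\{y\ge\epsilon x^2\}$ for some $\epsilon>0$. The images of $K$ under $(x,y)\mapsto(tx,t^2y)$ converge to $\{y\ge x^2\}$. The map $(x,y)\mapsto(x,y)/(1+y)$ takes this region to an ellipse.

In each case the resulting projective images are uniformly bounded, and their indicator functions converge almost everywhere. So they converge in the Hausdorff metric, in which $L$ and $P$ are continuous. The constant value of $L$ or $P$ is therefore extremal, and the equality cases above apply.
\end{proof}

\subsection{Extension to the complex domain}

Regard the points of $\C^3$ as complex-valued affine functions on $\R^2$, and put
\[
D:=\{\xi\in\C^3:\ 0\notin\xi(K)\}=\bigcup_{\theta\in\R}e^{i\theta}(C+i\R^3).
\]
The second equality holds because $\xi(K)$ is compact and convex. Thus $D$ is open and connected. Its projectivization is the elliptic tube studied by Lempert \cite{Le}. Formula \eqref{eq:phi} extends $\varphi$ to a holomorphic function on $D$, homogeneous of degree $-3$.

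In the same way $\psi$ extends to
\[
D^*:=\{\eta\in\C^3:\ \langle\xi,\eta\rangle\ne0\ \text{ for all }\xi\in\overline C\setminus\{0\}\},
\]
where the pairing is complex bilinear.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

By Proposition \ref{prop:reduction} it is enough to assume that $K$ is singularly curved and satisfies \eqref{eq:E}, and to derive a contradiction. We write $\HH$ for the upper half-plane.

\subsection{Parabolas touching at two points}

Write an arc of the lower boundary of $K$ as the graph of a strictly convex $C^1$ function $g$ on $I=[-2\rho,2\rho]$. The monotone function $g'$ is differentiable almost everywhere. Its derivative is zero wherever it exists and is finite, because there are no curved points.

The next lemma uses contact sets of parabolas, a standard device in elliptic regularity theory.

\begin{lem}\label{lem:contact}
There are $M>0$, points $x_j\to x_0$ in $[-\rho,\rho]$ and positive numbers $d_j\to0$ such that the functions
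\[
g_j(x):=g(x_j+x)-g(x_j)-g'(x_j)x
\]
satisfy
\[
0\le g_j(x)\le Mx^2\quad(|x|\le\rho,\ j\ge0),\qquad g_j(d_j)=Md_j^2\quad(j\ge1).
\]
\end{lem}

\begin{proof}
Put $G(x)=Mx^2-g(x)$. Let $E_M$ be the compact set of points of $[-\rho,\rho]$ at which the tangent line of $G$ lies below $G$ on all of $I$. These are the points of $[-\rho,\rho]$ at which $G$ equals its convex envelope on $I$. Every point of $[-\rho,\rho]$ at which $g'$ is differentiable lies in $E_M$ for large $M$. We may therefore fix $M$ so that $E_M$ has positive measure.

The set $E_M$ contains no interval. Indeed, on such an interval $G$ would be convex, so $g'$ would be Lipschitz and hence constant, contradicting strict convexity.

Being compact, infinite and nowhere dense, $E_M$ has infinitely many bounded complementary intervals $(x_j,x_j+d_j)$. Then $d_j\to0$, and along a subsequence $x_j\to x_0\in E_M$. On $[x_j,x_j+d_j]$ the convex envelope is affine, so it coincides there with the tangent line of $G$ at $x_j$. This line lies below $G$ and meets it again at $x_j+d_j$, which gives the two assertions.
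\end{proof}

For $j\ge0$ let $K_j$ be the image of $K$ under the area-preserving affine map
\[
(x,y)\mapsto\big(x-x_j,\ y-g(x_j)-g'(x_j)(x-x_j)\big).
\]
Then $K_j\subset\{y\ge0\}$, its boundary near $0$ is the graph of $g_j$, and $K_j\to K_0$. Equation \eqref{eq:E} holds for each $K_j$, with the same constant $c$.

Fix $r:=\min\{\rho/2,1/(16M)\}$. By convexity,
\begin{equation}\label{eq:gprime}
|g_j'(x)|\le g_j(2x)/|x|\le4M|x|\qquad(0<|x|\le r).
\end{equation}
Let $\kappa_j$ be the positive atomless measure $dg_j'$ on $[-r,r]$. For $z,\sigma\in\HH$ define
\[
u_j(z,\sigma):=2\int_{K_j}\frac{dx\,dy}{(z+x+\sigma y)^3},\qquad
v_j(z):=-\int\frac{d\kappa_j(x)}{z+x}.
\]
We often omit the index $j$. \emph{All implied constants below are independent of $j$.}

\subsection{The equation and its leading singularity}

\begin{lem}\label{lem:pde}
On $\HH\times\HH$,
\begin{equation}\label{eq:pde}
3u\,(u_{zz}u_{\sigma\sigma}-u_{z\sigma}^2)
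-4\,(u_\sigma^2u_{zz}-2u_zu_\sigma u_{z\sigma}+u_z^2u_{\sigma\sigma})=c\,u^5 .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{eq:E} can be written as
\[
\det\begin{pmatrix}\varphi&\nabla\varphi^{T}\\ \nabla\varphi&\nabla^2\varphi\end{pmatrix}=c\,\varphi^6 ,
\]
and in this form it persists on $D$. The point $(z,1,\sigma)$ lies in $D$, because its imaginary part is positive on $K_j$, and $u(z,\sigma)=\varphi(z,1,\sigma)$.

Label the rows and columns by $0,a,\tau,s$. To row $\tau$ add $z$ times row $a$, $\sigma$ times row $s$ and $4$ times row $0$. Do the same with the columns. By Euler's relations the determinant becomes, in the order $0,\tau,a,s$,
\[
\det\begin{pmatrix}
u&u&u_z&u_\sigma\\ u&4u&0&0\\ u_z&0&u_{zz}&u_{z\sigma}\\ u_\sigma&0&u_{z\sigma}&u_{\sigma\sigma}
\end{pmatrix}.
\]
This is $u$ times the left side of \eqref{eq:pde}. Since $\varphi\not\equiv0$ we have $u\not\equiv0$, and the lemma follows.
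\end{proof}

Put $R(z,\sigma):=u(z,\sigma)-v(z)$ and $\Delta:=\{|\sigma-i|<1/2\}$. In the rest of this section all estimates are taken at
\[
z=it,\qquad 0<t\le e^{-1},\qquad \sigma\in\Delta,
\]
and we write $\lambda:=\log(1/t)\ge1$.

\begin{lem}\label{lem:est}
We have
\[
v=O(\lambda),\qquad v'=O(t^{-1}),\qquad v''=O(t^{-2}),
\]
\[
R=O(1),\qquad R_z=O(\lambda),\qquad R_{zz}=O(t^{-1}).
\]
The last three bounds also hold after one or two differentiations in $\sigma$. Moreover, there is a holomorphic function $U=U_j$ on $\Delta$ such that
\begin{equation}\label{eq:U}
\partial_\sigma^kR(it,\sigma)=U^{(k)}(\sigma)+O(t\lambda)\qquad(k=0,1,2),
\end{equation}
and $U_j\to U_0$ locally uniformly.
\end{lem}

\begin{proof}
By \eqref{eq:gprime} we have $\kappa([-d,d])\le8Md$ for all $d>0$. A dyadic decomposition gives
\begin{equation}\label{eq:dyadic}
\int\frac{d\kappa}{|it+x|}=O(\lambda),\qquad
\int\frac{d\kappa}{|it+x|^{m}}=O(t^{1-m})\quad(m=2,3).
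\end{equation}
This proves the bounds on $v$.

Write $\ell=z+x+\sigma y$, and allow $\sigma$ to range over the larger disc $|\sigma-i|\le3/4$. By Green's formula,
\begin{equation}\label{eq:green}
u=-\oint_{\partial K_j}\ell^{-2}\,dy .
\end{equation}
Consider the part of $\partial K_j$ outside the graph of $g_j$ over $(-r,r)$. There $y$ is bounded below by a positive constant independent of $j$, by strict convexity and compactness. Hence so is $\im\ell$. The contribution of this part is therefore bounded, together with its first two derivatives in $z$.

On the graph we have $|\sigma g_j'|\le1/2$ and
\[
-\ell^{-2}\,dy=\frac{g_j'}{1+\sigma g_j'}\,d(\ell^{-1}).
\]
Since $g_j'$ is continuous and monotone, integration by parts gives
\[
u=-\int\frac{d\kappa(x)}{(1+\sigma g_j')^2\,(z+x+\sigma g_j)}+B(z,\sigma),
\]
where $B$, $B_z$ and $B_{zz}$ are $O(1)$. Consequently, for $m=0,1,2$,
\[
\partial_z^m(R-B)=(-1)^{m+1}m!\int
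\left[(1+\sigma g_j')^{-2}\Big(1+\frac{\sigma g_j}{z+x}\Big)^{-m-1}-1\right]
\frac{d\kappa(x)}{(z+x)^{m+1}} .
\]
As $|it+x|\ge|x|$, we have $|\sigma g_j/(z+x)|\le2M|x|\le1/8$. So the bracket is $O(|x|)$, and the integrand is $O(|it+x|^{-m})$. The bounds on $R$ now follow from \eqref{eq:dyadic}. Those on its $\sigma$-derivatives follow from Cauchy's estimates.

Integrating the bound on $\partial_\sigma^kR_z$ along the imaginary axis gives \eqref{eq:U}. For fixed $t$ we have $R_j(it,\cdot)\to R_0(it,\cdot)$ uniformly on $\Delta$. Since the error in \eqref{eq:U} is uniform in $j$, it follows that $U_j\to U_0$.
\end{proof}

By the lemma,
\begin{align*}
u&=v+U+O(t\lambda),& u_z&=v'+O(\lambda),& u_{zz}&=v''+O(t^{-1}),\\
u_\sigma&=U'+O(t\lambda),& u_{\sigma\sigma}&=U''+O(t\lambda),& u_{z\sigma}&=O(\lambda).
\end{align*}
Insert these expansions in \eqref{eq:pde}. The terms $uu_{z\sigma}^2$, $u_zu_\sigma u_{z\sigma}$ and $u^5$ are $O(\lambda^3)$, $O(\lambda/t)$ and $O(\lambda^5)$, respectively. Each of the other three terms equals its leading part up to $O(\lambda^2/t)$. We obtain
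\begin{equation}\label{eq:key}
\big(3UU''-4U'^2\big)(\sigma)\cdot v''(it)+U''(\sigma)\cdot\big(3vv''-4v'^2\big)(it)=O(\lambda^2/t).
\end{equation}
In each term the variables $\sigma$ and $t$ are separated. The next lemma allows us to solve for $v''$.

\begin{lem}\label{lem:indep}
The functions $3UU''-4U'^2$ and $U''$ are linearly independent on $\Delta$.
\end{lem}

\begin{proof}
Suppose not. Then either $U''\equiv0$, or there is $\beta\in\C$ such that $V=U-\beta$ is non-zero and satisfies $3VV''=4V'^2$. The last equation says that the local branches of $V^{-1/3}$ are affine. In both cases $U$ is a rational function. We show that $\partial K_j$ then contains an analytic arc, which is a contradiction.

Differentiate \eqref{eq:green} in $\sigma$ and let $t\to0$. On the graph of $g_j$ we have $g_jg_j'=O(|x|^3)$ and $|\ell|\ge|x|/2$. Dominated convergence therefore gives
\[
U'(\sigma)=2\oint_{\partial K_j}\frac{y\,dy}{(x+\sigma y)^3}.
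\]
The line $y=0$ is the only supporting line at $0$, and it meets $K_j$ only there. Hence $\partial K_j\setminus\{0\}$ is parametrized by
\[
(x,y)=(\theta,1)/h(\theta),\qquad\theta\in\R,
\]
where $h(\theta)$ is the Minkowski functional of $K_j$ at $(\theta,1)$. The function $h$ is positive and convex. The inequality $g_j\le Mx^2$ gives $h(\theta)\le M\theta^2$ for large $|\theta|$, so that $h'(\theta)=O(|\theta|)$ at infinity.

In the positive orientation $\theta$ runs from $+\infty$ to $-\infty$. Thus
\[
U'(\sigma)=2\int_\R\frac{h'(\theta)\,d\theta}{(\theta+\sigma)^3}=\int_\R\frac{dh'(\theta)}{(\theta+\sigma)^2}.
\]
So $U$ differs by a constant from the Herglotz function
\[
W(\sigma)=\int_\R\Big(\frac{\theta}{1+\theta^2}-\frac1{\theta+\sigma}\Big)\,dh'(\theta),\qquad\sigma\in\HH ,
\]
and $W$ is rational. By Stieltjes inversion, the measure $dh'$ has a real-analytic density outside a finite set. Hence $h$ is analytic on some interval, as required.
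\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:A}}

Apply Lemma \ref{lem:indep} to $U_0$. It gives $\sigma_1,\sigma_2\in\Delta$ at which the two coefficient vectors in \eqref{eq:key} form an invertible matrix. Since $U_j\to U_0$, the corresponding matrices for large $j$ have uniformly bounded inverses. Hence, for large $j$,
\[
v_j''(it)=O(\lambda^2/t).
\]
Integrating twice, we find that $v_j(0):=\lim_{t\to0}v_j(it)$ exists and that
\begin{equation}\label{eq:vlimit}
v_j(it)=v_j(0)+O(t\lambda^3).
\end{equation}

The function $v_j$ maps $\HH$ into $\HH$. By Lindel\"of's theorem its radial limit at $0$ is a non-tangential limit. Now $\pi^{-1}\im v_j$ is the Poisson integral of the reflection of $\kappa_j$. Loomis's theorem \cite{Lo} states that if the Poisson integral of a positive measure has a finite non-tangential limit at a point, then the distribution function of the measure is differentiable there, with that limit as its derivative. Thus $g_j''(0)$ exists and equals $\pi^{-1}\im v_j(0)$. Since $K$ has no curved point, $\im v_j(0)=0$.

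For small $t$, \eqref{eq:vlimit} now yields
\[
g_j(t)\le t\,\kappa_j([-t,t])\le2t^2\int\frac{t\,d\kappa_j(x)}{x^2+t^2}=2t^2\im v_j(it)=O(t^3\lambda^3).
\]
Take $t=d_j$. By Lemma \ref{lem:contact} we get $M=O\big(d_j\log^3(1/d_j)\big)$. This is impossible, since $d_j\to0$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Assume that \eqref{eq:I} holds and that $C$ is neither an octant nor a Lorentz cone. Both assumptions are symmetric in $C$ and $C^*$. Let $K'$ be a compact cross-section of $\overline C$. By Proposition \ref{prop:reduction}, both $K$ and $K'$ are singularly curved.

We regard each $\eta\in\C^3$ as an affine function on the plane of $K'$. Then $D^*=\{\eta:0\notin\eta(K')\}$, and $\psi(\eta)$ is a constant multiple of $\int_{K'}\eta^{-3}$. Call $\eta$ \emph{non-degenerate} if it maps this plane bijectively onto $\C$. The non-degenerate functions are dense in $\C^3$.

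\subsection{A natural boundary}

The next lemma is an instance of the classical relation between Cauchy transforms and Schwarz functions; compare \cite{Sak}.

\begin{lem}\label{lem:natural}
Let $\eta$ be non-degenerate, let $\Omega=\eta(K')$, and let $z_0\in\partial\Omega$. No function holomorphic near $z_0$ agrees with $z\mapsto\psi(\eta-z)$ along a segment in $\C\setminus\Omega$ ending at $z_0$.
\end{lem}

\begin{proof}
The Cauchy transform $f(z)=\int_\Omega(\zeta-z)^{-1}dA(\zeta)$ is continuous on $\C$ and holomorphic outside $\Omega$. The function $f(z)+\pi\bar z$ is holomorphic in the interior of $\Omega$. Outside $\Omega$, the function $\psi(\eta-z)$ is a non-zero constant multiple of $f''(z)$.

Suppose that the lemma fails. Take a small disc $B$ centered at $z_0$ such that $B\setminus\Omega$ is connected. Then $f|_{B\setminus\Omega}$ extends to a holomorphic function $\tilde f$ on $B$. The function
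\[
S(z):=\bar z+\pi^{-1}\big(f(z)-\tilde f(z)\big)
\]
is continuous on $B\cap\Omega$, holomorphic in its interior, and equal to $\bar z$ on $B\cap\partial\Omega$.

Let $w$ be a conformal map of $\HH$ onto the interior of $\Omega$; it extends continuously to the boundary. The functions $w+S\circ w$ and $i(w-S\circ w)$ are real on an interval of $\R$. By reflection they extend analytically across this interval, and hence so does $w$. Thus $\partial K'$ contains an analytic arc, a contradiction.
\end{proof}

Let $D_0\subset D$ be the set where $\varphi\ne0$ and $\det\nabla^2\log\varphi\ne0$. It contains $C$. It is connected, being the complement of a proper analytic subset of $D$. The map $\iota=-\nabla\varphi/\varphi$ is locally biholomorphic on $D_0$.

\begin{prop}\label{prop:maps}
We have $\iota(D_0)\subset D^*$.
\end{prop}

\begin{proof}
Let $O$ be the set of points of $D_0$ having a neighborhood on which $\iota$ takes values in $D^*$ and \eqref{eq:I2} holds. The set $O$ is open, and it contains $C$ by the identity theorem. It suffices to show that $O$ is closed in $D_0$.

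Let $\xi_0\in D_0$ lie in the closure of $O$. The map $\iota$ sends a neighborhood of $\xi_0$ biholomorphically onto a ball $B$ centered at $\eta_0=\iota(\xi_0)$. The function $H=c'/(\varphi\circ\iota^{-1})$ is holomorphic on $B$. Arbitrarily close to $\eta_0$ there are non-empty open subsets of $D^*$ on which $\psi=H$.

If $\eta_0\in D^*$, shrink $B$ so that $B\subset D^*$. Then $\psi=H$ on $B$, and $\xi_0\in O$.

Suppose that $\eta_0\notin D^*$, so that $\eta_0$ vanishes somewhere on $K'$. Choose a non-degenerate $\eta_1\in D^*$ close to $\eta_0$, near which $\psi=H$. Let $z_0$ be the point of $\eta_1(K')$ nearest to $0$. If $\eta_1$ is close enough to $\eta_0$, then $z_0$ is so small that $\eta_1-sz_0\in B$ for $0\le s\le1$. For $s<1$ these points also lie in $D^*$. By analytic continuation,
\[
\psi(\eta_1-sz_0)=H(\eta_1-sz_0)\qquad(0\le s<1).
\]
This contradicts Lemma \ref{lem:natural}.
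\end{proof}

For homogeneous cones, a related mapping property of $\iota$ on the tube $C+i\R^n$ characterizes the symmetric cones \cite{KN}. Here we use the Schwarz lemma, following Lempert's comparison of the Hilbert metric with the Kobayashi metric of the elliptic tube \cite{Le}.

\subsection{Conclusion of the proof of Theorem \ref{thm:B}}

The Hilbert metric on the rays of $C^*$ is
\[
d_{C^*}(\eta,\eta')=\sup_{a,b\in\overline C\setminus\{0\}}
\log\frac{\langle a,\eta\rangle\langle b,\eta'\rangle}{\langle b,\eta\rangle\langle a,\eta'\rangle},
\]
and $d_C$ is defined in the same way. Two distinct rays of $C$ are spanned by vectors $\xi_1+s\xi_2$ and $\xi_1+s'\xi_2$, with $\xi_1,\xi_2\in\partial C$ and $s,s'>0$. Their distance is $|\log(s/s')|$.

Let $\Sigma=\C\setminus(-\infty,0]$. The functions $\xi_1$ and $\xi_2$ are non-negative on $K$ and have no common zero there. Hence $\xi_1+\zeta\xi_2\in D$ for all $\zeta\in\Sigma$. This point lies in $D_0$ when $\zeta>0$, and therefore for all $\zeta$ outside a discrete subset of $\Sigma$. For $a,b\in\overline C\setminus\{0\}$ put
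\[
q(\zeta):=\frac{\langle a,\iota(\xi_1+\zeta\xi_2)\rangle}{\langle b,\iota(\xi_1+\zeta\xi_2)\rangle}.
\]
By Proposition \ref{prop:maps}, $\iota(\xi_1+\zeta\xi_2)$ vanishes neither on $b$ nor on any vector $a+tb$ with $t\ge0$. So $q$ takes values in $\Sigma$. Since $\Sigma$ is conformally a disc, the isolated singularities of $q$ are removable. Thus $q$ is a holomorphic self-map of $\Sigma$ that maps the positive axis into itself.

In the hyperbolic metric of $\Sigma$, the distance between positive numbers $s$ and $s'$ is a fixed multiple of $|\log(s/s')|$. The Schwarz--Pick lemma gives
\[
|\log(q(s)/q(s'))|\le|\log(s/s')| .
\]
Taking the supremum over $a$ and $b$ shows that $\iota$ does not increase Hilbert distances. By symmetry the same holds for $\iota'=\iota^{-1}$. Hence $\iota$ induces an isometry between the interiors of $K'$ and $K$.

In a strictly convex Hilbert geometry, equality in the triangle inequality occurs only for collinear points. Our isometry therefore preserves collinearity, and so it is a projective map; see \cite{dlH}. Since $\langle\xi,\iota(\xi)\rangle=3$, there is an invertible matrix $A$ such that
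\[
-\nabla\log\varphi(\xi)=\frac{3A\xi}{\langle\xi,A\xi\rangle}\qquad(\xi\in C).
\]
The function $\log\varphi$ tends to $+\infty$ at $\partial C$, so its gradient is unbounded near every boundary point. Hence the non-zero quadratic form $\langle\xi,A\xi\rangle$ vanishes on $\partial C$. Then $\partial K'$ lies on a conic, which is impossible for a singularly curved body. \qed

\section{Concluding remarks}\label{sec:end}

The two problems are settled here in dimension three only, and no claim is made about higher dimensions. The dimension enters through the trichotomy of Proposition \ref{prop:reduction}, and through the fact that a non-degenerate complex affine function identifies a cross-section of the cone with a plane domain. This is what makes the theory of Cauchy transforms available.

Theorem \ref{thm:A} concerns the characteristic function. The Bergman kernel of the tube over $C$ is, up to normalization, the Laplace transform of $1/\psi$ rather than of the constant function on $C^*$. The arguments above do not decide Yau's question for these tubes.

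\end{document}
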